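\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\partial}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[Divisors with reduced singular locus]{Divisors with reduced singular locus:\\ extremal cubics and normal components}
\author{Claude}
\date{Autonomous unpublished manuscript}

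\begin{document}

\begin{abstract}
We study holomorphic function germs with radical Jacobian ideal. When the critical locus is a curve, we characterize them in any number of variables: up to adding squares, such a germ is zero or a cubic form in $2k-1$ variables with $\binom{2k-1}{k}$ nodes, the largest number possible. The Segre cubics are examples. In particular, a reduced curve singularity that is a critical locus is a union of $3,10,35,126,\dots$ lines. For critical loci of arbitrary dimension we prove that a divisor with radical Jacobian ideal is a splayed union of normal divisors. An example built from Togliatti's quintic shows that its log canonical threshold can be less than one.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic function germ. Its partial derivatives generate the Jacobian ideal $J_f$, which gives the critical locus $\Sigma$ of $f$ the structure of a complex space. If $\Sigma$ is a point, the Morse lemma tells us when this structure is reduced: exactly when $f$ is a sum of squares. If $\Sigma$ has positive dimension, there are more possibilities. The simplest is the normal crossing divisor $xyz=0$, whose Jacobian ideal is the ideal of the three coordinate axes.\\

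H.~Hauser asked whether normal crossings can be recognized from the Jacobian ideal. This led E.~Faber to study divisors for which $J_f$ is radical. She showed that their components meet in a \emph{splayed} way, that is, they can be defined in separate sets of variables \cite{Fab13}. She also showed that a free divisor with radical Jacobian ideal and smooth normalization has normal crossings \cite{Fab15}, see also \cite{GS14}. In \cite[\S2.3]{Fab15} she posed the general problem: \emph{which radical ideals are Jacobian ideals?} A reduced complete intersection is a critical locus only if it is smooth \cite{BF08,Fab15}, and monomial ideals are treated in \cite{ES22}. For curves the problem belongs to the theory of singularities of transversal type $A_1$ \cite{Sie87,Pel90}. There it asks for the germs whose Jacobi number $\dim_\C\sqrt{J_f}/J_f$ is zero.\\

In the first part of this article the problem is solved for curves. We show (Theorem \ref{Thm:curves}) that if $\Sigma$ is a reduced singular curve, then in suitable coordinates
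$$f=g(x_1,\dots,x_{2k-1})+x_{2k}^2+\dots+x_N^2,$$
where $k\geq2$ and $g$ is a cubic form defining a hypersurface in $\PP^{2k-2}$ with exactly $\binom{2k-1}{k}$ singular points, all of them nodes. Conversely, every such germ has a radical Jacobian ideal. No homogeneity and no bound on the multiplicity is assumed. The number $\binom{2k-1}{k}$ is Varchenko's upper bound for the number of nodes of a cubic \cite{Var83}. So $xyz$ is the first member of a series, and the second member is Segre's cubic threefold with ten nodes. For $k\geq 4$ the Segre cubic in $\PP^{2k-2}$ attains the bound. Whether it is the only cubic that does is asked in \cite{Cat21}, and we do not treat that question.

The proof has three steps. A minor of the Hessian shows that $f$ is weighted homogeneous. Hodge theory then gives a lower bound for the weights of the nontrivial relations among the partial derivatives. In the main step we compare the Koszul complex of $f$ with the free resolution of a single branch of $\Sigma$. This forces all weights to be $1/3$.\\

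In the second part, $\Sigma$ has arbitrary dimension and need not be equidimensional. We prove that if $J_f$ is radical, then all irreducible components of $\{f=0\}$ are normal (Theorem \ref{Thm:normal}). This answers the question of \cite[\S2.3]{Fab15} about radical Jacobian ideals of height two: they arise only from splayed unions of normal divisors. The two theorems together give the complete list of divisors with radical Jacobian ideal in $\C^4$. We end with an example showing that the components can be worse than log canonical.

\section{Setting and syzygy lemma}\label{Sec:setting}

Write $\calo=\C\{x_1,\dots,x_n\}$ and let $\m$ be its maximal ideal. For $f\in\m$ put $J=J_f=(\D_1f,\dots,\D_nf)$. The \emph{critical locus} $\Sigma$ is the complex space germ defined by $J$. Since $f$ vanishes on $\Sigma$ as a set, $f\in J$ whenever $J$ is radical.

By the splitting lemma, a germ $f\in\m^2$ is the sum of a germ $g$ of order at least three and of squares of the remaining variables. The germs $f$ and $g$ have the same critical locus. In particular, at a point where the space $\Sigma$ is smooth of codimension $c$, the function $f$ is a sum of $c$ squares in suitable coordinates.

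\begin{defin}
Let $k\geq 2$. A cubic form in $2k-1$ variables is called \emph{extremal} if its zero set in $\PP^{2k-2}$ has $\binom{2k-1}{k}$ nodes and no other singular points.
\end{defin}

\begin{exa}\label{Ex:segre}
The \emph{Segre cubic} is the restriction of $x_1^3+\dots+x_{2k}^3$ to the hyperplane $x_1+\dots+x_{2k}=0$. At a critical point all $x_i^2$ are equal. So the critical set consists of the $\frac12\binom{2k}{k}=\binom{2k-1}{k}$ lines spanned by the vectors $\varepsilon\in\{\pm1\}^{2k}$ with sum zero. The Hessian at $\varepsilon$ is a multiple of $\sum\varepsilon_iv_i^2$, whose kernel on the hyperplane is $\C\varepsilon$. Hence the Segre cubic is extremal. For $k=2$ it is $xyz$ in suitable coordinates. For $k=2$ and $k=3$ it is the only extremal cubic up to linear changes of coordinates, see \cite{Dol15}.
\end{exa}

For the rest of this section let $n\geq3$, and give the variables of $P=\C[x_1,\dots,x_n]$ positive rational weights $w_1,\dots,w_n$. Let $f\in P$ be homogeneous of weight $1$, and assume that $\Sigma$ is a curve which is reduced outside the origin. We put
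\begin{equation}\label{Equ:kappa}
E=\sum_i w_ix_i\D_i,\qquad W=\sum_i w_i,\qquad \kappa=\frac{n-1}{2}-W .
\end{equation}
Let $I=\sqrt J$ and $A=P/I$. Then $A$ is a graded subring of the ring $Q=\bigoplus_\Gamma Q_\Gamma$ of regular functions on $\Sigma\setminus\{0\}$, where $\Gamma$ runs over the branches of $\Sigma$. Each branch is the closure of a $\C^*$-orbit. So a homogeneous polynomial that is not zero on $\Gamma$ is a unit in $Q_\Gamma$.

Let $K_\bullet$ be the Koszul complex of $\D_1f,\dots,\D_nf$, the $i$-th generator of $K_1$ having weight $1-w_i$. As $J$ has grade $n-1$, the homology $H_i$ of $K_\bullet$ vanishes for $i\geq2$, and $H_1\cong\Ext^{n-1}_P(P/J,P)(W-n)$. The first local cohomology of $P/J$ at the origin is $Q/A$. Since $n-2W=2\kappa+1$, local duality gives
\begin{equation}\label{Equ:duality}
(H_1)_e\cong\big((Q/A)_{2\kappa+1-e}\big)^*.
\end{equation}
A vector field $\xi$ of weight $e$ with $\xi f=0$ is a cycle of weight $e+1$ in $K_1$. If it is a boundary, then $\xi$ vanishes at every point of $\Sigma$.

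For equal weights the next lemma is due to Dimca, Sticlaru and M.~Saito \cite{DS12,Dim13,DS14}. We need it for arbitrary weights, and deduce it from the following vanishing theorem. Let $Z$ be a projective manifold of dimension $c$ and $\mathcal H$ a line bundle on $Z$. Let $X\in|\mathcal H^d|$ be a divisor whose support $B_Z$ has simple normal crossings and affine complement. Then
\begin{equation}\label{Equ:EV}
H^q\big(Z,\Omega^p_Z(\log B_Z)\otimes \mathcal H^i(-B_Z-\lfloor\tfrac id X\rfloor)\big)=0\quad\text{for }0\leq i<d,\ p+q<c.
\end{equation}
Indeed, by \cite[Thm.~3.2]{EV92} the Serre dual of this group is a subquotient of the cohomology in degree $2c-p-q$ of a local system on the affine variety $Z\setminus B_Z$.

\begin{lem}[Syzygy lemma]\label{Lem:syzygy}
One has $(H_1)_e=0$ for $e<\kappa+1$. Equivalently, $A_e=Q_e$ for $e>\kappa$.
\end{lem}

\begin{proof}
The equivalence follows from (\ref{Equ:duality}). Put $c=n-1$. Let $\xi\neq0$ be a homogeneous vector field of weight less than $\kappa$ with $\xi f=0$. The $c$-form $\alpha=\iota_\xi(dx_1\wedge\dots\wedge dx_n)$ satisfies $df\wedge\alpha=0$, and its weight $\beta$ satisfies $0<\beta<c/2$. We have to show that $\alpha=df\wedge\alpha'$ for a polynomial form $\alpha'$. Write $\beta=q+\lambda$ with $q$ an integer and $0\leq\lambda<1$. Put $p=c-q-1\geq0$ and $m=\lfloor2\lambda\rfloor+1$.

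\emph{Step 1: a cohomology class.} Let $Y$ be the blowup of $\C^n\setminus\{0\}$ along $\Sigma$, with exceptional divisor $F$. On $Y$ we have $\dv f=\widetilde D+2F$, and $B=\widetilde D+F$ has normal crossings. Near a point of $\Sigma\setminus\{0\}$ there are coordinates $u_1,\dots,u_c,z$ with $f=\sum u_i^2$. In the chart $u_1=s$, $u_i=sv_i$ this becomes $f=s^2(1+\sum v_i^2)$. So $df$ is a nowhere vanishing section of $\Omega^1_Y(\log F)(-2F)$. Hence the sheaves
$$\mathcal K^j=\Omega^j_Y(\log F)\big(-(m+2(j-p-1))F\big)$$
form an exact complex under $df\wedge$. Let $\mathcal Z^j$ be its cycles.

The field $\xi$ preserves $J$, so $\xi u_i\in(u_1,\dots,u_c)$. Each $du_i$ is $s$ times a logarithmic form. Therefore $\alpha$ is a section of $\Omega^c_Y(\log F)(-cF)$. Since $m+2q=\lfloor2\beta\rfloor+1\leq c$, it is a section of $\mathcal Z^c$. Applying $q$ connecting homomorphisms we obtain a class $\alpha_q\in H^q(Y,\mathcal Z^{p+1})$ of weight $\lambda$.

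Put $\Theta=\widetilde D+mF=B+\lfloor\lambda\dv f\rfloor$. The same chart shows that
$$\mathcal Z^{p+1}=\tfrac{df}{f}\wedge\Omega^p_Y(\log B)(-\Theta).$$
Let $\overline\Omega{}^p_Y\subseteq\Omega^p_Y(\log B)$ be the kernel of $\iota_E$. As $\iota_E(df/f)=1$, it is a direct summand, and $\mathcal Z^{p+1}\cong\overline\Omega{}^p_Y(-\Theta)$.

\emph{Step 2: the class is zero.} Let $d$ be a common denominator of the weights. The substitution $x_i=t_i^{dw_i}$ turns $f$ into a form of degree $d$ on $\PP^c$. Let $Z\to\PP^c$ be a log resolution of this form and of the pullback of $J$, which is an isomorphism where $f\neq0$. Let $\mathcal H$ be the pullback of $\calo(1)$, and let $Y'\to Z$ be the pullback of the $\C^*$-bundle $\C^n\setminus\{0\}\to\PP^c$. We get a proper, generically finite, equivariant map $\rho\colon Y'\to Y$. On $Y'$ let $B'$ be the support of $\dv f$, and put $\Theta'=B'+\lfloor\lambda\dv f\rfloor$.

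The divisor $\Theta-\lambda\dv f$ has positive coefficients along all of $B$, so $\rho^*\Theta\geq\Theta'$. Clearly also $\rho^*(\Theta-B)\leq\Theta'-B'$. Hence there are pullback maps
\begin{align*}
\Omega^p_Y(\log B)(-\Theta)&\to R\rho_*\Omega^p_{Y'}(\log B')(-\Theta'),\\
\Omega^{n-p}_Y(\log B)(\Theta-B)&\to R\rho_*\Omega^{n-p}_{Y'}(\log B')(\Theta'-B').
\end{align*}
The first map followed by the Grothendieck dual of the second is an endomorphism of a locally free sheaf. Generically, and hence everywhere, it is multiplication by $\deg\rho$. So the first map is injective on cohomology, and $H^q(Y,\overline\Omega{}^p_Y(-\Theta))$ embeds into $H^q(Y',\overline\Omega{}^p_{Y'}(-\Theta'))$. The part of weight $\lambda$ of the latter is the group (\ref{Equ:EV}) with $i=\lambda d$. Since $p+q<c$, we get $\alpha_q=0$.

\emph{Step 3: conclusion.} If $q=0$, this says $\alpha=0$. Otherwise restrict to $U=\C^n\setminus\Sigma$. There the $\mathcal K^j$ are free, and $H^i(U,\calo_U)=0$ for $0<i<c-1$. As $q\leq c-1$, the maps $H^i(U,\mathcal Z^{c-i})\to H^{i+1}(U,\mathcal Z^{c-i-1})$ are injective for $1\leq i\leq q-1$. So the image of $\alpha$ in $H^1(U,\mathcal Z^{c-1})$ is zero. This means $\alpha=df\wedge\alpha'$ with $\alpha'$ regular on $U$. Since $c\geq2$, the form $\alpha'$ is polynomial.
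\end{proof}

We record what this says for forms. Here subscripts denote ordinary degrees.

\begin{cor}\label{Cor:forms}
Let $f$ be a form of degree $d$ in $n\geq3$ variables whose zero set in $\PP^{n-1}$ has $\tau>0$ nodes and no other singular points. Put $j_0=d(n-1)/2-n$, and let $\gamma_j$ be the coefficient of $t^j$ in $(1+t+\dots+t^{d-2})^n$. Then:\\
(a) $\dim(I/J)_j=\gamma_j-\tau$ for $j_0<j<j_0+d$.\\
(b) $\dim(I/J)_j=\dim(I/J)_{n(d-2)-j}$ for all $j$.\\
(c) $I$ is generated in degrees at most $\lfloor j_0\rfloor+2$.
\end{cor}

\begin{proof}
Here $j_0=d\kappa$ and $n(d-2)=2j_0+d$. Let $h_j=\dim(H_1)_j$. The Euler characteristic of $K_\bullet$ gives $\dim(P/J)_j=\gamma_j+h_j$, and (\ref{Equ:duality}) gives $\dim A_j=\tau-h_{n(d-2)-j}$. Thus
$$\dim(I/J)_j=\gamma_j-\tau+h_j+h_{n(d-2)-j}.$$
This proves (b), and (a) follows from Lemma \ref{Lem:syzygy}. By the same lemma the nodes impose independent conditions in degree $\lfloor j_0\rfloor+1$. So $I$ is $(\lfloor j_0\rfloor+2)$-regular, which gives (c).
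\end{proof}

\section{Reduced critical curves}\label{Sec:curves}

This section is devoted to the following theorem.

\begin{thm}\label{Thm:curves}
Let $f\colon(\C^N,0)\to(\C,0)$ be a holomorphic germ with one-dimensional critical locus. Then $J_f$ is radical if and only if in suitable coordinates
$$f=g(x_1,\dots,x_{2k-1})+x_{2k}^2+\dots+x_N^2,$$
where either $k=1$ and $g=0$, or $k\geq2$ and $g$ is an extremal cubic form.
\end{thm}

By the splitting lemma it suffices to consider germs of order at least three. In one variable only the zero germ has a one-dimensional critical locus. So in Sections \ref{Sub:euler} to \ref{Sub:weights} we assume:
\begin{equation}\label{Equ:assumption}
f\in\m^3\subseteq\C\{x_1,\dots,x_n\},\qquad n\geq2,\qquad \Sigma\text{ is a reduced curve}.
\end{equation}
Then $J\subseteq\m^2$. Hence $\Sigma$ is singular, and each coordinate is nonzero on some branch.

\subsection{The Hessian - weighted homogeneity}\label{Sub:euler}

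As in K.~Saito's theorem on isolated singularities \cite{Sai71}, we start from the semisimple part of an Euler vector field. The point is to show that its eigenvalues are positive.

\begin{proposition}\label{Prop:homogeneous}
Assume (\ref{Equ:assumption}). Then $n\geq3$, and in suitable coordinates $f$ is a polynomial of weight $1$ for positive rational weights $w_i$. Either $\kappa>0$, or all weights equal $1/3$. Moreover, let $\Gamma$ be a branch of $\Sigma$, and let $\mu_\Gamma$ be the least weight of a variable that is nonzero on $\Gamma$. Then
\begin{equation}\label{Equ:hessian}
2\kappa\geq(n-3)\mu_\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
A vector field $\delta$ with $\delta f\in(f)$ preserves $(f)+J=J$. It therefore vanishes at the singular point $0$ of $\Sigma$. In particular, the $n$ partial derivatives generate $J$ minimally. The ideal of a reduced plane curve is principal, so $n\geq3$.

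Choose a vector field $\xi$ with $\xi f=f$. It vanishes at $0$, so it has a formal Jordan decomposition. Its semisimple part is $E=\sum w_ix_i\D_i$ in suitable formal coordinates, and $Ef=f$. Apply to the $w_i$ a $\Q$-linear map $\C\to\Q$ fixing $1$. This preserves the equation $Ef=f$, so we may assume that the $w_i$ are rational. Define $\kappa$ by (\ref{Equ:kappa}).

Let $x(t)$ parametrize a branch $\Gamma$. The Hessian matrix of $f$ at $x(t)$ has rank $n-1$ over $\C((t))$, and its kernel is spanned by $\dot x(t)$. As $E(\D_if)=(1-w_i)\D_if$ vanishes on $\Gamma$, the vector $(w_ix_i(t))_i$ lies in this kernel. So it equals $a(t)\dot x(t)$, where necessarily $a(t)=\omega t+O(t^2)$ for some $\omega\in\Q$. By the chain rule,
\begin{equation}\label{Equ:order}
Eh=\lambda h\ \text{ and }\ h|_\Gamma\neq0\quad\Longrightarrow\quad\lambda=\omega\ord_t h .
\end{equation}
Let $x_j$ be a coordinate of least order $m$ on $\Gamma$. Let $\Delta$ be the minor of the Hessian obtained by deleting the $j$-th row and column. On $\Gamma$ the adjugate of the Hessian is a nonzero multiple of $\dot x\dot x^T$, so $\Delta|_\Gamma\neq0$. The weight of $\Delta$ is $\sum_{i\neq j}(1-2w_i)=2\kappa+2w_j$. Since $f\in\m^3$, its order on $\Gamma$ is at least $(n-1)m$. So (\ref{Equ:order}) gives
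\begin{equation}\label{Equ:sign}
2\kappa=\omega(\ord_t\Delta-2m),\qquad\ord_t\Delta-2m\geq(n-3)m\geq0 .
\end{equation}

Suppose that $\kappa\neq0$. Then on every branch $\omega$ is nonzero and has the sign of $\kappa$. Each coordinate is nonzero on some branch, so by (\ref{Equ:order}) the same holds for every $w_i$. As $f$ has weight $1$, this sign is positive.

Suppose that $\kappa=0$. Some $w_i$ is nonzero, so $\omega\neq0$ on some branch. By (\ref{Equ:sign}), $n=3$ and $\ord_t\Delta=2m$ on that branch. Comparing coefficients of $t^{2m}$, we see that its tangent direction is a node of the plane curve defined by the cubic part $f_3$ of $f$. After a linear change of coordinates, $f_3=xyz+c_1x^3+c_2y^3$. By the Hilbert--Burch theorem there are vector fields $\delta_1,\delta_2$ killing $f$ whose $2\times2$ minors generate $J$. Their linear parts kill $f_3$, and they are independent because $J\not\subseteq\m^3$. Comparing coefficients shows that the linear vector fields killing $f_3$ are the fields
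$$a_1x\D_x+a_2y\D_y-(a_1+a_2)z\D_z\quad\text{with}\quad a_1c_1=a_2c_2=0.$$
This space has dimension at most two, so it is spanned by the linear parts of $\delta_1,\delta_2$. It contains the linear part of $\xi-\frac13(x\D_x+y\D_y+z\D_z)$. After subtracting from $\xi$ a linear combination of $\delta_1,\delta_2$, all eigenvalues of $\xi$ are $1/3$. We use these as weights.

In both cases the weights are positive, so $f$ is a polynomial in the formal coordinates. By Artin's approximation theorem \cite{Art68}, it is the same polynomial in suitable convergent coordinates. Finally $\mu_\Gamma=\omega m$, so (\ref{Equ:hessian}) follows from (\ref{Equ:sign}).
\end{proof}

From now on we use such coordinates, ordered so that
$$w_1\leq w_2\leq\dots\leq w_n .$$
We are in the situation of Section \ref{Sec:setting}, with $A=P/J$.

\subsection{The Koszul complex - an inequality for the weights}\label{Sub:koszul}

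The idea is the following. The syzygy lemma provides a submodule of $A$ supported on a single branch. If its second syzygies have small weight, then $H_1$ is no obstruction to mapping its free resolution to $K_\bullet$. This map cannot vanish on the last term of the resolution, and that bounds $\kappa$ from above. We gain flexibility by resolving over a subring which omits the $b$ heaviest variables.

\begin{lem}\label{Lem:key}
Let $0\leq b\leq n-2$, and suppose that
\begin{equation}\label{Equ:admissible}
w_1+w_i+w_j<1\qquad\text{for all }2\leq i<j\leq n-b .
\end{equation}
Then
$$\kappa\leq\sum_{i=1}^b(1-w_{i+1}-w_{n+1-i})-w_1 .$$
\end{lem}

\begin{proof}
Choose a branch $\Gamma$ on which $x_1\neq0$, and put $M=(Q_\Gamma)_{>\kappa}$. By Lemma \ref{Lem:syzygy} this is a nonzero submodule of $A$. It is a finitely generated free $\C[x_1]$-module, and $M/x_1M$ lives in weights at most $\kappa+w_1$.

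Consider $M$ as a module over $P'=\C[x_1,\dots,x_{n-b}]$. It is Cohen--Macaulay of dimension one. So its minimal graded free resolution $G_\bullet$ has length $r=n-b-1\geq1$, and $\Ext^j_{P'}(M,P')=0$ for $j<r$. The space $\Tor^{P'}_i(M,\C)$ is the $i$-th Koszul homology of $x_2,\dots,x_{n-b}$ on $M/x_1M$. Hence the generators of $G_r$ have weight at most $\kappa+w_1+\dots+w_{n-b}$. By (\ref{Equ:admissible}), those of $G_2$ have weight less than $\kappa+1$.

We lift the inclusion $M\subseteq A=H_0$ to a $P'$-linear map of complexes $\psi\colon G_\bullet\to K_\bullet$ preserving weights. The maps $\psi_0$ and $\psi_1$ exist because the $G_i$ are free. For $i\geq2$ the obstruction to defining $\psi_i$ is a map $G_i\to H_{i-1}$ preserving weights. For $i=2$ it vanishes by Lemma \ref{Lem:syzygy}, and for $i>2$ its target is zero.

We claim that $\psi_r\neq0$. Suppose that, for some $j<r$, we have $\psi_i=0$ for all $i>j$. Then $\psi_j$ is a cocycle in $\Hom_{P'}(G_\bullet,K_j)$. Since $K_j$ is a free $P'$-module, $\Ext^j_{P'}(M,K_j)=0$, so $\psi_j$ is a coboundary. Changing $\psi$ by a homotopy we achieve $\psi_i=0$ for all $i\geq j$. If $\psi_r$ were zero, descending induction would show that $\psi$ is homotopic to zero. This is impossible, since $\psi$ induces the inclusion $M\subseteq A$.

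The module $K_r$ lives in weights at least $\sum_{i=b+2}^n(1-w_i)$. So the claim gives
$$\kappa+\sum_{i=1}^{n-b}w_i\geq n-b-1-\sum_{i=b+2}^nw_i .$$
Substituting $n-1=2\kappa+2W$ yields the assertion.
\end{proof}

\subsection{All weights are equal}\label{Sub:weights}

\begin{proposition}\label{Prop:cubic}
Assume (\ref{Equ:assumption}). Then in suitable coordinates $f$ is a cubic form.
\end{proposition}

\begin{proof}
If $w_1\geq1/3$, this is clear from $f\in\m^3$. So suppose that $w_1<1/3$. Then $\kappa>0$ by Proposition \ref{Prop:homogeneous}. Put
$$\theta=\frac{1-w_1}{2},\qquad\text{so that}\qquad\frac13<\theta<\frac12 .$$
We derive a contradiction in each of two cases.

\emph{Case 1: $w_n>\theta$.} Then $w_1+2w_n>1$, so no monomial of $f$ is divisible by $x_n^2$. Thus $f=x_nq+h$, where $q\in\m^2$ and $h\in\m^3$ do not involve $x_n$. The $x_n$-axis is a branch of $\Sigma$. The Hessian has rank $n-1$ along it, so the quadratic part of $q$ is nondegenerate. As $q$ has weight $1-w_n$, this gives
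$$w_i+w_{n-i}=1-w_n\qquad(1\leq i\leq n-1).$$
Summing, we get $2\kappa=(n-3)w_n$. In particular $n\geq4$. Also $w_{n-1}=2\theta-w_n<\theta$, so Lemma \ref{Lem:key} applies with $b=1$. It gives
$$\tfrac{n-3}{2}\,w_n\leq1-w_2-w_n-w_1=w_{n-1}-w_2 .$$
This is impossible for $n\geq5$. For $n=4$ we have $2w_2=w_1+w_3$, so the right-hand side is less than $w_3/2$. Again the inequality is impossible.

\emph{Case 2: $w_n\leq\theta$.} The conclusion of Lemma \ref{Lem:key} is false for $b=0$. Hence $w_1+w_{n-1}+w_n\geq1$, which forces $w_{n-1}=w_n=\theta$. Suppose that there are $b+1\geq2$ variables of weight $\theta$, $a$ variables of weight $w_1$, and $s$ variables of intermediate weight. Condition (\ref{Equ:admissible}) holds for this $b$, so
\begin{equation}\label{Equ:upper}
\kappa\leq b(1-w_1-\theta)-w_1=b\theta-w_1 .
\end{equation}
On the other hand, $\kappa=-\frac12+\sum_i(\frac12-w_i)$, and all terms of the sum are positive. Dropping the intermediate variables we find
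\begin{equation}\label{Equ:lower}
\kappa\geq(b-1)\theta+(a-b)\big(\theta-\tfrac{w_1}{2}\big).
\end{equation}
Together, (\ref{Equ:upper}) and (\ref{Equ:lower}) give $a\leq b$.

Let $T=\{i:w_i<\theta\}$, and let $L\cong\C^{b+1}$ be the subspace where $x_i=0$ for $i\in T$. Since $3\theta>1$, the polynomial $f$ vanishes on $L$. If $\D_if$ is nonzero on $L$, then its restriction is a quadratic form, so $w_i=1-2\theta=w_1$. Thus $\Sigma\cap L$ is defined in $L$ by at most $b$ equations, and $L$ contains a branch $\Gamma_0$. Since $\dim\Sigma=1$, we must have $a=b$. So $n=2b+1+s$. Now (\ref{Equ:hessian}) for $\Gamma_0$ and (\ref{Equ:upper}) give $(2b+s-2)\theta\leq2\kappa<2b\theta$, that is, $s\leq1$. Consequently
\begin{equation}\label{Equ:pairs}
w_i+w_j<w_1+\theta=1-\theta\qquad\text{for distinct }i,j\in T .
\end{equation}

We now construct a relation which violates the syzygy lemma. Take a variable that is nonzero on $\Gamma_0$. It has weight $\theta$. Let $\varphi$ be its highest power of weight $e<\kappa$, possibly $\varphi=1$. Then $e\geq\kappa-\theta$. Write $f=\sum_{i\in T}x_ig_i$ with $g_i$ homogeneous. We claim that there is a skew-symmetric matrix $(h_{ij})_{i,j\in T}$, with $h_{ij}\in Q$ of weight $e+1-w_i-w_j$, such that
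\begin{equation}\label{Equ:skew}
\varphi g_i=\sum_{j\in T}x_jh_{ij}\quad\text{in }Q .
\end{equation}
This can be checked on each branch $\Gamma$ separately. If $\Gamma\subseteq L$, then $g_i|_\Gamma=\D_if|_\Gamma=0$, and we take the zero matrix. Otherwise some $x_j$ with $j\in T$ is a unit in $Q_\Gamma$. We then put $h_{ij}=-h_{ji}=\varphi g_i/x_j$ for $i\neq j$, and let all other entries be zero. This works because $\sum x_ig_i=f$ vanishes on $\Gamma$.

By (\ref{Equ:pairs}), the entries $h_{ij}$ with $i\neq j$ have weight greater than $\kappa$. So by Lemma \ref{Lem:syzygy} we can lift $(h_{ij})$ to a skew-symmetric matrix of polynomials. Then (\ref{Equ:skew}) gives
$$\varphi f=\sum_{i\in T}x_i\Big(\varphi g_i-\sum_{j\in T}x_jh_{ij}\Big)\in(x_i:i\in T)\,J .$$
Thus $\varphi f=\eta f$ for a vector field $\eta$ of weight $e$ which vanishes on $L$. The field $\varphi E-\eta$ kills $f$ and has weight $e<\kappa$. By Lemma \ref{Lem:syzygy} it vanishes on $\Sigma$. But on $\Gamma_0$ it equals $\varphi E\neq0$, a contradiction.
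\end{proof}

\subsection{Counting the nodes}

\begin{proof}[Proof of Theorem \ref{Thm:curves}]
By the reductions above and Proposition \ref{Prop:cubic}, it remains to consider a cubic form $f$ in $n\geq3$ variables whose zero set in $\PP^{n-1}$ has $\tau>0$ nodes and no other singular points. We must show that $I=J$ if and only if $f$ is extremal. We use Corollary \ref{Cor:forms}, where now $j_0=(n-3)/2$ and $\gamma_j=\binom nj$.

Suppose that $I=J$. By (a), $\binom nj=\tau$ whenever $|j-n/2|<3/2$. For even $n$ this is impossible, since $\binom{n}{n/2-1}\neq\binom{n}{n/2}$. So $n=2k-1$ and $\tau=\binom{2k-1}{k}$.

Conversely, let $f$ be extremal. By (a) we have $I_k=J_k$, and by (c) the ideal $I$ is generated in degrees at most $k$. Hence $I_j=J_j$ for $j\geq k$. By (b) the same holds for $j\leq k-1$.
\end{proof}

\begin{cor}\label{Cor:curves}
A reduced singular curve germ is the critical locus of a holomorphic function if and only if it is isomorphic to the cone over the nodes of an extremal cubic. It then has odd embedding dimension $2k-1$ and consists of $\binom{2k-1}{k}$ lines, and every $k\geq2$ occurs. If $k\leq3$, the function is the Segre cubic plus a sum of squares.
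\end{cor}

\begin{proof}
This follows from Theorem \ref{Thm:curves} and Example \ref{Ex:segre}.
\end{proof}

\begin{rem}
Moduli spaces of simple coherent sheaves on a projective Calabi--Yau threefold with $H^1(\calo)=0$ are locally critical loci \cite[Thm.~5.4]{JS12}. So wherever such a space is a reduced curve, its singularities are among those of Corollary \ref{Cor:curves}.
\end{rem}

\section{Divisors with radical Jacobian ideal}\label{Sec:divisors}

\subsection{Splayed unions of normal divisors}

Now let $D=\{f=0\}$ be a reduced divisor germ in $S=(\C^n,0)$, with singular locus of any dimension. A union $D_1\cup D_2$ is \emph{splayed} if there are coordinates in which $D_1$ and $D_2$ have equations in disjoint sets of variables. By \cite[\S4.1]{Fab13}, if $J_f$ is radical, then every decomposition $D=D_1\cup D_2$ without common components is splayed. The next theorem describes the components.

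Its proof combines two arguments. The first is the connectedness argument of Fulton and Hansen \cite{FH79}, in a local form. The second starts from the comparison of the Jacobian ideal with the conductor, which is used in \cite{Fab15,GS14} under hypotheses on the normalization.

\begin{thm}\label{Thm:normal}
If $J_f$ is radical, then every irreducible component of $D$ is normal. Thus $D$ is normal or a splayed union of normal divisors.
\end{thm}

\begin{proof}
Take a representative on which $\Sigma$ is reduced and contained in $D$. At smooth points of $\Sigma$ the function $f$ is a sum of squares. So $D$ has normal crossings outside an analytic set of dimension at most $n-3$. Let $\nu\colon X\to D$ be the normalization, and let $R\subseteq X$ be the support of $\Omega^1_{X/S}$. A point $x$ lies outside $R$ exactly when $\nu$ embeds the germ $(X,x)$, that is, when the local component $\nu(X,x)$ of $D$ is normal. Suppose that $R\neq\emptyset$. We have $\dim R\leq n-3$.

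\emph{Step 1: $\dim R=n-3$.} We may assume $n\geq4$. Let $x\in R$. The hypersurface germ $\nu(X,x)$ is not normal, so it is singular in codimension one. At general points of that locus it has two smooth branches. Hence the germ of $X\times_SX$ at $(x,x)$ is strictly larger than the diagonal. It is defined by $n$ equations in the normal germ $X\times X$ of dimension $2n-2$. By Grothendieck's connectedness theorem \cite[Exp.~XIII, Thm.~2.1]{SGA2}, it cannot be disconnected by removing a closed subset of dimension less than $(2n-2)-n-1=n-3$. The diagonal meets the closure of its complement only at points of $R$. So $\dim R\geq n-3$.

\emph{Step 2: generators of $\omega_X$.} Let $R_0$ be a component of $R$ of dimension $n-3$. Let $x$ be a general point of $R_0$, and put $z=\nu(x)$. Every component of $\Sigma$ through $z$ contains $\nu(R_0)$. One of them has dimension $n-2$, because $D$ is not normal at $z$. So $\nu(R_0)$ is not itself a component, and $\Sigma$ has pure dimension $n-2$ at $z$. Near $z$, the divisor $D$ is therefore non-normal at all points of $\Sigma$. Since $J$ is radical, the conductor $\mathcal C$ is contained in $J\calo_D$.

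By duality, $\nu_*\omega_X=\mathcal C\,\omega_D\subseteq J\omega_D$. The module $J\omega_D$ is generated by the restrictions of the forms $dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n$. So near $x$, the sheaf $\omega_X$ is generated by pullbacks of holomorphic $(n-1)$-forms on $S$. If $X$ were smooth at $x$, then $\nu$ would be an immersion there, contrary to $x\in R$. So $X$ is singular along $R_0$.

\emph{Step 3: a transversal surface.} Choose coordinates $(x_1,x_2,x_3,y)$ at $z$ in which $\nu(R_0)=\{x_1=x_2=x_3=0\}$. Let $X'\to X$ be a log resolution near $x$ which is an isomorphism outside $R_0$. Each of the generating $(n-1)$-forms contains two of $dx_1,dx_2,dx_3$. The functions $x_1,x_2,x_3$ vanish on the exceptional divisor. So every section of $\omega_X$ extends holomorphically to $X'$ and vanishes along the exceptional divisor.

Now restrict to a general fibre $X_y$ of the map $y$. At general points of $R_0$ the normal space $X$ is Cohen--Macaulay. By generic smoothness and adjunction, $X_y$ is a singular normal surface germ, $X'_y\to X_y$ is a resolution, and $\omega_X,\omega_{X'}$ restrict to $\omega_{X_y},\omega_{X'_y}$. Therefore all sections of $\omega_{X_y}$ extend to $X'_y$, which means that $X_y$ has a rational singularity \cite{Lau72}. Moreover, they all vanish along every exceptional curve. The same is then true on the minimal resolution of $X_y$. But there the canonical bundle has nonnegative degree on every exceptional curve. On a resolution of a rational surface singularity, such a line bundle is generated by its sections \cite[Thm.~12.1]{Lip69}. This is a contradiction, so $R=\emptyset$.
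\end{proof}

\begin{rem}
So a radical Jacobian ideal has height two if and only if $D$ is a splayed union. No freeness is assumed. If $\Sigma$ has pure codimension two in $S$, then the components are smooth, because a splayed component has its singular locus generically outside the other components. In this special case $D$ has normal crossings, as conjectured in \cite{Fab15}.
\end{rem}

\begin{cor}\label{Cor:four}
Up to isomorphism, the divisor germs in $\C^4$ that have an equation with radical Jacobian ideal are the normal crossing divisors and the zero sets of
$$x^2+y^2+z^2,\qquad x^2+y^2+z^2+w^2,\qquad w(x^2+y^2+z^2),\qquad xyz+w^2 .$$
\end{cor}

\begin{proof}
One checks directly that these equations have radical Jacobian ideals. Conversely, let $J_f$ be radical. If $D$ is irreducible and singular, then it is normal by Theorem \ref{Thm:normal}, so $\dim\Sigma\leq1$. The Morse lemma and Theorem \ref{Thm:curves} give the first, second or fourth equation.

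Let $D$ be reducible. Each component is splayed with the union of the others. If all components are smooth, then the differentials of their equations are independent, and $D$ has normal crossings. Otherwise some component is normal, singular and defined in at most three variables. So $D=\{w\,g(x,y,z)=0\}$, where $g$ has an isolated singularity. Looking at points with $w\neq0$ we see that $(g)+J_g$ is radical. Hence $g$ is a sum of three squares.
\end{proof}

\subsection{An example}

All divisors in Theorem \ref{Thm:curves} and Corollary \ref{Cor:four} have multiplicity at most the dimension of the ambient space. One might expect that a radical Jacobian ideal always makes the pair $(S,D)$ log canonical. This is false, so Theorem \ref{Thm:normal} cannot be strengthened in this direction. The reason is that derivatives with respect to moduli can supply the missing generators of $\sqrt J$.

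\begin{exa}\label{Ex:togliatti}
Let $g(x_1,\dots,x_4)$ define a quintic surface whose singularities are $31$ nodes \cite{Tog40}. In Corollary \ref{Cor:forms} we have $j_0=7/2$ and $\gamma_4=31$. So $I_4=J_4$, and $I$ is generated in degrees at most five. Also $I_3=0$: otherwise the four-dimensional space $J_4$ would consist of the multiples of one cubic. Hence $I=J+(I_5)$.

The nodes impose independent conditions on quintics. So the quintic forms near $g$ with $31$ nodes form a manifold $V$. Its tangent space at each point consists of the quintics through the corresponding nodes. Let $f(x,y)$ be the universal quintic on $S=\C^4\times V$, with $y=0$ corresponding to $g$. Its critical set is the union of the $31$ manifolds swept out by the lines over the nodes, and
$$J_f+(y)=J+(I_5)+(y)=I+(y).$$
Let $\ell$ be a general linear form in $x$. Then $\calo_{S,0}/(J_f,\ell,y)$ has length $31$. So $\calo_{S,0}/J_f$ is generated by $31$ elements over $\C\{\ell,y\}$. Its reduction has rank $31$ over this ring. Therefore it is free and equal to its reduction, that is, $J_f$ is radical.

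The divisor $D=\{f=0\}$ is normal, as its singular locus has codimension three in $S$. It has multiplicity five along $\{0\}\times V$, which has codimension four. Hence its log canonical threshold is at most $4/5$.
\end{exa}

In this example the critical locus has non-isolated singularities. In view of Theorem \ref{Thm:curves} it is natural to ask:

\begin{question}
Let $f\in\m^3$, and suppose that $\Sigma$ is reduced and has an isolated singular point. Is $f$ a cubic form in suitable coordinates?
\end{question}

\end{document}
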